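\documentclass{amsart}

\usepackage{amsthm,amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\character}{char}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Ample filters and Frobenius direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

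\begin{abstract}
Let $X$ be smooth and projective over a perfect field. Keeler showed that a
sequence of coherent sheaves on $X$ satisfies Serre vanishing in degrees above
$t$ exactly when each of its twists eventually has Frobenius amplitude at most
$t$. We give a short proof, in which both implications come from one regularity
bound for Frobenius direct images. It needs no resolution of the diagonal and no
vanishing theorem of Kodaira or Fujita type.
\end{abstract}

\maketitle

\section{Introduction}

We fix a smooth projective scheme $X$ of pure dimension $d$ over a perfect field
$k$, with canonical sheaf $\omega$, and an integer $t \geq 0$. A vector bundle
means a locally free coherent sheaf.

By the Serre Vanishing Theorem, tensoring with high powers of an ample invertible
sheaf kills the higher cohomology of any vector bundle. One may ask which other
sequences of sheaves do the same, at least in degrees above $t$. Keeler
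\cite{Ke-filters} gave an answer in terms of Arapura's Frobenius amplitude
\cite{AraK}, so we begin by recalling that notion.

\begin{definition}\label{def:amplitude}
Let $\G$ be a coherent sheaf on $X$. When $\character k = p > 0$, write $F$ for
the absolute Frobenius and $\G^{(p^e)} = F^{e*}\G$. We say that $\G$ has
\emph{$F$-amplitude} at most $t$, and write $\phi(\G) \leq t$, if every vector
bundle $\E$ satisfies
\[
H^q(X, \E \otimes \G^{(p^e)}) = 0, \quad q > t,\ e \gg 0.
\]
When $\character k = 0$, we write $\phi(\G) \leq t$ if this holds on all closed
fibers of some \emph{arithmetic thickening}, that is, of some model of $(X,\G)$
over a finitely generated subring of $k$.
\end{definition}

Our purpose is to give a short proof of the following result.

\begin{theorem}[Keeler]\label{thm:main}
For a sequence $\{\G_n\}$ of coherent sheaves on $X$, the conditions below are
equivalent.
\begin{enumerate}
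\item\label{vanishing} Every vector bundle $\E$ satisfies
\[
H^q(X, \E \otimes \G_n) = 0, \quad q > t,\ n \gg 0.
\]
\item\label{invertible} Every invertible sheaf $\calH$ satisfies
$\phi(\calH \otimes \G_n) \leq t$ for $n \gg 0$.
\item\label{bundle} Every vector bundle $\E$ satisfies
$\phi(\E \otimes \G_n) \leq t$ for $n \gg 0$.
\end{enumerate}
\end{theorem}

(The equivalence of \eqref{vanishing} and \eqref{invertible} is
\cite[Theorem~1.3]{Ke-filters}, and \eqref{bundle} comes from
\cite[Theorem~4.3]{Ke-filters}. As in that paper, $n$ may run through any filter;
see Section~\ref{S:filters}.)

We know of no proof other than the original one, which treats the two directions
by different methods. To bound the amplitude, it extends Arapura's vanishing
theorem \cite[Theorem~5.4]{AraPartial} to sheaves that need not be locally free.
That theorem, like Totaro's later version for singular schemes
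\cite[Theorem~5.1]{Totaro}, rests on Koszul properties of the coordinate ring and
on a resolution of the diagonal in $X \times X$. For the converse, Keeler first
proves a uniform vanishing theorem of Fujita type
\cite[Theorem~4.5]{Ke-filters}. This uses Arapura's bound on the amplitude of a
tensor product. In characteristic $0$ it also uses a Kodaira vanishing theorem
\cite[Corollary~8.6]{AraK} which depends on the Deligne--Illusie decomposition.

We replace these inputs with one consequence of Serre Vanishing: for $e \gg 0$,
the Castelnuovo--Mumford regularity of $F^e_*\E$ has a bound that depends on
neither $\E$ nor $p$. Thus $F^e_*\E$ is resolved by a fixed list of invertible
sheaves, which gives one direction. For the other, the same bound gives
surjections
\[
(\LL^{-1})^{\oplus N} \longrightarrow F^e_*\omega \longrightarrow \omega
\]
with $\LL$ a fixed invertible sheaf. The Koszul complex of the \emph{composite}
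is again built from a fixed list of invertible sheaves. Neither list depends on
$p$, so characteristic $0$ follows by semicontinuity. By contrast, the argument
of \cite{Ke-filters} in characteristic $p$ works with the kernel of
$F_*\omega \to \omega$, which changes with $p$.

Several ingredients are borrowed. On $\PP^n$, Arapura computed the amplitude by
splitting Frobenius direct images into invertible sheaves \cite[\S5]{AraK}, and
our two resolutions stand in for that splitting. The regularity bound is
essentially \cite[Lemma~3.2]{Ke-Fujita}, where Keeler combines it with
$F^e_*\omega \to \omega$ to prove global generation of adjoint sheaves. The
resolution of a regular sheaf is that of \cite[Corollary~3.2]{AraK}. The use of
$F_*\omega \to \omega$ in a descending induction on cohomological degree goes
back to Fujita \cite[\S1]{Fuj}. Our contribution is to apply Arapura's resolution
to $F^e_*\E$, in place of resolving the diagonal, together with the Koszul
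argument for the converse.

Section~\ref{S:regularity} states the classical facts we take for granted and
proves three short lemmas. Section~\ref{S:criteria} compares the amplitude of a
single sheaf with finitely many of its cohomology groups.
Theorem~\ref{thm:main} follows in Section~\ref{S:filters}, where Keeler's uniform
vanishing theorem is recovered as a corollary.

\section{Regularity bounds for Frobenius direct images}\label{S:regularity}

This section collects the tools for the proof. We abbreviate $H^q(X,-)$ to
$H^q(-)$, and recall that these groups vanish for $q > d$. The first lemma is the
usual chase through a resolution.

\begin{lemma}\label{lem:chase}
Let $\dots \to \E_1 \to \E_0 \to \V \to 0$ be an exact sequence of vector
bundles, let $\G$ be coherent, and let $q \geq 0$. If
$H^{q+j}(\E_j \otimes \G) = 0$ for all $j \geq 1$, then
$H^q(\E_0 \otimes \G) \to H^q(\V \otimes \G)$ is surjective.
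\end{lemma}

\begin{proof}
Put $\V_0 = \V$ and $\V_{j+1} = \Ker(\E_j \to \V_j)$. By induction the $\V_j$ are
vector bundles, so the sequences $0 \to \V_{j+1} \to \E_j \to \V_j \to 0$ stay
exact after tensoring with $\G$. The hypothesis then gives injections
\[
H^{q+1}(\V_1 \otimes \G) \hookrightarrow H^{q+2}(\V_2 \otimes \G)
\hookrightarrow \cdots.
\]
These groups are eventually zero. So the first is zero, and the lemma follows.
\end{proof}

Fix a very ample invertible sheaf $\OO_X(1)$. A coherent sheaf $\F$ is
\emph{$m$-regular} if $H^i(\F(m-i)) = 0$ for all $i > 0$. For such $\F$,
Mumford's theorem says that $\F(m)$ is globally generated and that, for every
$a \geq 0$, the sheaf $\F$ is $(m+a)$-regular and the map
\[
H^0(\F(m)) \otimes_k H^0(\OO_X(a)) \to H^0(\F(m+a))
\]
is surjective \cite[Lecture~14]{Mum}, \cite[Theorem~1.8.5]{PAG}. (By flat base
change, this holds over any field.) Using Serre Vanishing, we choose once and for
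all an integer $r$ such that
\begin{equation}\label{eq:r}
r > d \quad\text{and}\quad \OO_X \text{ is $r$-regular},
\end{equation}
and we set $\LL = \OO_X(r)$.

The next lemma is a crude form of \cite[Proposition~2.8]{Ke-filters}. We prove it
directly, by the construction of \cite[Corollary~3.2]{AraK}.

\begin{lemma}\label{lem:regular}
Let $\G$ be a coherent sheaf with $H^q(\LL^{-j} \otimes \G) = 0$ for $q > t$ and
$1 \leq j \leq d$. Then $H^q(\V \otimes \G) = 0$ for $q > t$ and every
$r$-regular vector bundle $\V$.
\end{lemma}

\begin{proof}
With $W = H^0(\V(r))$, global generation gives an exact sequence of vector
bundles
\[
0 \to \calK \to W \otimes \OO_X \to \V \otimes \LL \to 0.
\]
For $i > 0$ we obtain from it, and from \eqref{eq:r}, an exact sequence
\[
W \otimes H^{i-1}(\OO_X(r-i)) \to H^{i-1}(\V(2r-i)) \to H^i(\calK(r-i)) \to 0.
\]
If $i = 1$, the first map is onto by Mumford's theorem. If $i > 1$, its target is
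zero because $\V$ is $(2r-1)$-regular. So $\calK$ is again $r$-regular, and we may
repeat the construction with $\calK$ in place of $\V$. Twisting and splicing gives
a resolution $\E_\bullet \to \V$ in which $\E_j$ is a finite direct sum of copies
of $\LL^{-j-1}$.

Let $q > t$. Then $H^{q+j}(\E_j \otimes \G) = 0$ for all $j \geq 0$, by hypothesis
if $j < d$ and by dimension otherwise. Now apply Lemma~\ref{lem:chase}.
\end{proof}

For a finite morphism $f\colon Y \to Z$ of noetherian schemes and any coherent
sheaves $\E$ on $Y$ and $\G$ on $Z$, there are isomorphisms of groups
\begin{equation}\label{eq:projection}
H^q(Y, \E \otimes f^*\G) \cong H^q(Z, f_*\E \otimes \G).
\end{equation}
Indeed, $f_*$ preserves cohomology since $f$ is affine, and on affine open sets
the projection formula reads $M \otimes_B (B \otimes_A N) = M \otimes_A N$.

Suppose now that $\character k = p > 0$. We use two classical local facts about a
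smooth scheme over a perfect field. First, $F$ is finite and flat
\cite[Theorem~2.1]{Kunz}, so $F^e_*$ takes vector bundles to vector bundles.
Second, the Cartier operator identifies the quotient of $F_*\omega$ by the locally
exact forms with $\omega$ \cite[Theorem~7.2]{Katz}. Its iterates are
$\OO_X$-linear surjections
\begin{equation}\label{eq:trace}
F^e_*\omega \longrightarrow \omega, \quad e \geq 1.
\end{equation}

Here is the bound on which both directions depend; compare
\cite[Lemma~3.2]{Ke-Fujita}.

\begin{lemma}\label{lem:frobenius}
Let $\character k = p > 0$ and let $\E$ be a vector bundle. Then the vector bundle
$F^e_*\E$ is $r$-regular for $e \gg 0$.
\end{lemma}

\begin{proof}
For $1 \leq i \leq d$ we have $r - i > 0$. So \eqref{eq:projection} and Serre
Vanishing give
\[
H^i\bigl((F^e_*\E)(r-i)\bigr) \cong H^i\bigl(\E(p^e(r-i))\bigr) = 0,
\quad e \gg 0. \qedhere
\]
\end{proof}

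\section{$F$-amplitude of a single sheaf}\label{S:criteria}

We return to arbitrary characteristic and prove two criteria, one for each
direction of Theorem~\ref{thm:main}. In both, the twists that occur are finite in
number and independent of the sheaf being tested.

\begin{proposition}\label{prop:criteria}
Let $\G$ be a coherent sheaf on $X$.
\begin{enumerate}
\item[(a)] If $H^q(\LL^{-j} \otimes \G) = 0$ for $q > t$ and $1 \leq j \leq d$,
then $\phi(\G) \leq t$.
\item[(b)] Suppose that $\phi(\G) \leq t$, and fix $q > t$. If
\[
H^{q+j}(\omega^{-j} \otimes \LL^{-j-1} \otimes \G) = 0, \quad 1 \leq j \leq d,
\]
then $H^q(\omega \otimes \G) = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $\character k = p > 0$. For (a), let $\E$ be a vector bundle. By
\eqref{eq:projection} and Lemmas~\ref{lem:regular} and~\ref{lem:frobenius},
\[
H^q(\E \otimes \G^{(p^e)}) \cong H^q(F^e_*\E \otimes \G) = 0,
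\quad q > t,\ e \gg 0.
\]

For (b), take $e$ so large that $F^e_*\omega$ is $r$-regular and
\[
H^q(F^e_*\omega \otimes \G) \cong H^q(\omega \otimes \G^{(p^e)}) = 0.
\]
With $W = H^0(F^e_*\omega \otimes \LL)$, global generation and \eqref{eq:trace}
give surjections
\[
W \otimes \LL^{-1} \to F^e_*\omega \to \omega.
\]
The Koszul complex of the resulting surjection
$W \otimes \LL^{-1} \otimes \omega^{-1} \to \OO_X$ is exact. Tensored with
$\omega$, it is a resolution $\E_\bullet \to \omega$ with
\[
\E_j = \textstyle\bigwedge^{j+1} W \otimes \omega^{-j} \otimes \LL^{-j-1},
\]
whose first map $\E_0 \to \omega$ is the composite above. By the hypothesis and
Lemma~\ref{lem:chase}, the composite
\[
H^q(W \otimes \LL^{-1} \otimes \G) \to H^q(F^e_*\omega \otimes \G)
\to H^q(\omega \otimes \G)
\]
is surjective. The middle group is zero, and hence so is the last.

Now let $\character k = 0$. Take a thickening $(\tilde X, \tilde\G)$ over
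$A \subset k$; in case (b), take one whose closed fibers have amplitude at most
$t$. This property survives when $A$ is replaced by a larger finitely generated
subring. For each new closed fiber maps to an old one by an extension of finite
fields, and this map $f$ is finite, flat and commutes with Frobenius. Thus $f_*$
preserves vector bundles, and \eqref{eq:projection} transfers the vanishing in
Definition~\ref{def:amplitude} to the new fiber.

By spreading out and generic flatness, we may therefore assume that $\tilde X$ is
smooth and projective of pure relative dimension $d$, that $\OO_X(1)$ extends to a
relatively very ample sheaf, and that $\tilde\G$ is flat over $A$. The sheaf
$\omega_{\tilde X/A}$ restricts to the canonical sheaf on each fiber. Only
finitely many cohomology groups of degree at most $d$ are named in \eqref{eq:r},
(a) and (b). By flat base change and semicontinuity
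\cite[III.9.3, III.12.8]{Hart}, after inverting one nonzero element of $A$, each of
them has the same dimension on every fiber as on $X$. The closed fibers are defined
over finite fields, so the case already proved applies to all of them, with the
same $r$. In case (a) this gives $\phi(\G) \leq t$ by definition. In case (b) it
gives the required vanishing on a closed fiber, and hence on $X$.
\end{proof}

\section{Ample filters and $F$-amplitude}\label{S:filters}

We now deduce the main theorem. The index $n$ may run through any \emph{filter},
that is, any directed partially ordered set, with ``$n \gg 0$'' meaning ``for all
$n \geq n_0$, for some $n_0$.'' A family satisfying
Theorem~\ref{thm:main}\eqref{vanishing} is then a \emph{$t$-ample filter} in the
language of \cite{Ke-filters}. All we use about the index set is that finitely many
statements, each true for $n \gg 0$, are simultaneously true for $n \gg 0$.

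\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{vanishing} and let $\E$ be a vector bundle. Applying
\eqref{vanishing} to $\LL^{-j} \otimes \E$ for $1 \leq j \leq d$, we see that
$\E \otimes \G_n$ satisfies the hypothesis of Proposition~\ref{prop:criteria}(a)
for $n \gg 0$. This proves \eqref{bundle}, of which \eqref{invertible} is a special
case.

Assume \eqref{invertible}. We prove the vanishing in \eqref{vanishing} by
descending induction on $q$, the case $q > d$ being trivial. So let $q > t$, and
suppose the vanishing known for all vector bundles in all degrees above $q$. Let
$\calH$ be invertible. For $n \gg 0$, the sheaf
$\G = \omega^{-1} \otimes \calH \otimes \G_n$ has $\phi(\G) \leq t$ by
\eqref{invertible}, and it satisfies the remaining hypothesis of
Proposition~\ref{prop:criteria}(b) by induction. Hence
\[
H^q(\calH \otimes \G_n) = 0, \quad n \gg 0.
\]
An arbitrary vector bundle $\E$ is a quotient of a finite direct sum $\E_0$ of
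invertible sheaves, and the kernel $\calK$ is a vector bundle. As $\E$ is flat, we
have exact sequences
\[
H^q(\E_0 \otimes \G_n) \to H^q(\E \otimes \G_n) \to H^{q+1}(\calK \otimes \G_n).
\]
Both outer groups vanish for $n \gg 0$, which completes the induction.
\end{proof}

The uniform vanishing theorem \cite[Theorem~4.5]{Ke-filters}, a step in the
original proof, now becomes a consequence.

\begin{corollary}\label{cor:fujita}
Given an ample invertible sheaf $\calA$ and a vector bundle $\E$, there is a single
$m_0$ such that every coherent $\G$ with $\phi(\G) \leq t$ satisfies
\[
H^q(\E \otimes \calA^m \otimes \G) = 0, \quad q > t,\ m \geq m_0.
\]
\end{corollary}

\begin{proof}
We first check that $\phi(\G) \leq t$ implies $\phi(\calN \otimes \G) \leq t$ for
every ample invertible $\calN$, a special case of \cite[Theorem~4.5]{AraK}.
Ampleness spreads out to a thickening, so we may take $\character k = p > 0$. Given
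a vector bundle $\V$, for $e \gg 0$ the bundle $\V \otimes \calN^{p^e}$ is
$r$-regular and $\G^{(p^e)}$ satisfies the hypothesis of Lemma~\ref{lem:regular}.
That lemma gives the claim.

If there were no $m_0$, we could find $m_n \to \infty$ and sheaves $\F_n$ with
$\phi(\F_n) \leq t$ such that each $\E \otimes \calA^{m_n} \otimes \F_n$ has nonzero
cohomology in some degree above $t$. For invertible $\calH$, the sheaf
$\calH \otimes \calA^{m_n}$ is ample for $n \gg 0$. So the sequence
$\calA^{m_n} \otimes \F_n$ would satisfy condition \eqref{invertible} of
Theorem~\ref{thm:main} but not condition \eqref{vanishing}, a contradiction.
\end{proof}

\end{document}
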